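\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbf{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dv}{div}

\title{H\"ormander's Bound for Eigenfunctions on Convex Surfaces and on Surfaces of Bounded Integral Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study the size of Laplace eigenfunctions on closed surfaces whose curvature is only a finite signed measure. The class contains the boundary of every convex body in three-space. Its metrics may have a dense set of conical points, and the conformal factor need not be bounded above or away from zero in any open set. We first prove a local estimate for the Helmholtz equation, with absolute constants, assuming only that the total variation of the curvature is small. As an application, we show that on every such surface without cusps a normalized eigenfunction with eigenvalue $\lambda^2\ge1$ is bounded by $C\lambda^{1/2}$, exactly as in the smooth case. The same bound holds for spectral clusters, and we prove that for clusters the absence of cusps is also necessary.
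\end{abstract}

\section{Introduction}

The purpose of this article is to determine how large an eigenfunction of the Laplacian can be on a surface whose curvature is a measure. For smooth manifolds there is an extensive theory; see Sogge~\cite{Sogge1988}, Grieser~\cite{Grieser}, and the references given there. Much less is known for the singular spaces of Alexandrov geometry. Here we settle the question in dimension two.

The classical result goes back to Levitan~\cite{Levitan}, Avakumovi\'c~\cite{Avakumovic}, and H\"ormander~\cite{Hormander}. Let $\Sigma$ be a smooth closed surface and let $\Pi_\lambda$ be the spectral projector of $\sqrt{-\Delta_\Sigma}$ for the interval $[\lambda,\lambda+1)$. Then
\begin{equation}\label{eq:horm}
\|\Pi_\lambda u\|_{L^\infty(\Sigma)}\le C(1+\lambda)^{1/2}\|u\|_{L^2(\Sigma)},\qquad \lambda\ge0,
\end{equation}
and the zonal harmonics on the sphere show that the exponent cannot be lowered. Donnelly~\cite{Donnelly} proved the corresponding bound for eigenfunctions with a constant controlled by a two-sided curvature bound and the injectivity radius. Smith~\cite{Smith} extended~\eqref{eq:horm} to Lipschitz metrics. In the H\"older scale this is the limit, since for $C^s$ metrics with $s<1$ the optimal exponent is $1-s/2$; see~\cite{Smith} and Koch, Smith, and Tataru~\cite{KST}. Flat surfaces with finitely many conical points were treated by Blair, Ford, and Marzuola~\cite{BFM}.

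None of these results applies to a general convex surface, which may have a dense set of conical points as well as singular continuous curvature. A natural class containing all convex, polyhedral, and smooth surfaces is that of \emph{surfaces of bounded integral curvature}; see Aleksandrov and Zalgaller~\cite{AZ} and Reshetnyak~\cite{Reshetnyak}. Locally the metric is $e^{2\vp}|dz|^2$, where $\vp$ is a difference of subharmonic functions, and the curvature is the measure $-\Delta\vp$. A \emph{cusp} is a point of curvature $2\pi$, that is, of total angle zero. Convex surfaces have no cusps. To our knowledge, the best bound available so far in this class, and even for convex surfaces, is the one given by Sobolev inequalities, with exponent $1$ in place of $1/2$. We prove the following result.

\begin{theorem}\label{t:main}
Let $\Sigma$ be a closed surface of bounded integral curvature without cusps. There is a constant $C$, depending only on $\Sigma$, such that the following holds. If $\lambda\ge1$, $u$ belongs to the domain of $\Delta_\Sigma$, and $f=(\Delta_\Sigma+\lambda^2)u$, then
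\begin{equation}\label{eq:main1}
\|u\|_{L^\infty(\Sigma)}^2\le C\lambda\bigl(\|u\|_{L^2(\Sigma)}^2+\lambda^{-2}\|f\|_{L^2(\Sigma)}^2\bigr).
\end{equation}
Moreover, for every metric ball $B$ of radius $R\ge1/\lambda$,
\begin{equation}\label{eq:main2}
\|u\|_{L^2(B)}^2\le CR\bigl(\|u\|_{L^2(\Sigma)}^2+\lambda^{-2}\|f\|_{L^2(\Sigma)}^2\bigr).
\end{equation}
In particular, \eqref{eq:horm} holds on $\Sigma$.
\end{theorem}

In Section~\ref{s:sharp} we show that~\eqref{eq:horm} fails on every surface that has a cusp. Thus, among closed surfaces of bounded integral curvature, H\"ormander's bound holds if and only if there are no cusps.

We begin with a local setting in which the curvature has small total variation. We use the multiplier method of Rellich~\cite{Rellich} and Morawetz~\cite{Morawetz} to obtain an estimate of Morrey type, as Perthame and Vega~\cite{PV} did for the Helmholtz equation with a variable index. Their pointwise assumptions on the gradient of the index are not available here. Each element of curvature, placed at a point $w$, contributes an error with the weight $|z-w|^{-1}$, and estimating this error in absolute value loses a logarithm of the frequency. The main observation is that the error is, up to a term controlled by positivity, the principal term of another multiplier identity, centered at $w$. The resulting family of estimates is closed and can be solved by absorption. Conical points with large curvature are dealt with afterwards.

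The argument is two-dimensional, and it does not settle the corresponding question for Alexandrov spaces of higher dimension.

\section{Local Setting: Metrics with Small Total Curvature}\label{s:setting}

We identify the plane with $\C$. For plane vectors, $a\cdot b$ is the Euclidean scalar product and $a\wedge b=(ia)\cdot b$. We write $D(w,r)$ for the disc with center $w$ and radius $r$, put $D_r=D(0,r)$, and let
\[
r_w=|z-w|,\qquad n_w=(z-w)/r_w .
\]
Powers of $n_w$ are taken in $\C$. Integrals without a differential are taken with respect to Lebesgue measure. In Sections~\ref{s:setting}--\ref{s:proofthm}, the constants $C$ and $c$ are positive and absolute.

Let $0<\eps\le1/100$. We call $\vp$ an \emph{$\eps$-potential} if
\[
\vp(z)=-\int\log|z-y|\,d\mu(y),
\]
where $\mu$ is a real measure on $\overline{D_4}$ of total variation at most $\eps$. For a disc $D=D(w,r)$, put
\[
\vp_D=-\int\log\max(|w-y|,r)\,d\mu(y),\qquad \rho(D)=\rho(w,r)=re^{\vp_D}.
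\]
Thus $\vp_D$ is the mean of $\vp$ over $\partial D$, and $\rho(D)$ measures the size of $D$ in the metric $e^{2\vp}|dz|^2$. The function $\rho(w,\cdot)$ is continuous and increasing. Comparing the arguments of the logarithms, we find that
\begin{equation}\label{eq:rho}
c\,(t/r)^{1+\eps}\le\frac{\rho(w',t)}{\rho(w,r)}\le C(t/r)^{1-\eps}\quad\text{if } t\le r,\ |w'-w|\le2r,
\end{equation}
\begin{equation}\label{eq:mean}
e^{|\vp_D|}\le Cr^{-\eps}\quad\text{if } |w|\le4,\ r\le16,
\end{equation}
and
\begin{equation}\label{eq:osc}
|\vp(z)-\vp_D|\le\int\log\frac{2r}{\min(|z-y|,r)}\,d|\mu|(y)\quad\text{for } z\in D.
\end{equation}

For $k>0$ we consider real weak solutions $v\in H^1$ of
\begin{equation}\label{eq:helm}
\Delta v+k^2e^{2\vp}v=F,\qquad e^{-|\vp|}F\in L^2 .
\end{equation}
The energy measure and the Lagrangian of $v$ are
\[
dE=\bigl(|\nabla v|^2+k^2e^{2\vp}v^2\bigr)\,dx\,dy,\qquad \ell=|\nabla v|^2-k^2e^{2\vp}v^2 .
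\]
Testing~\eqref{eq:helm} with $av$, where $a$ is Lipschitz with compact support, gives
\begin{equation}\label{eq:lagr}
\int a\ell=-\int v\nabla a\cdot\nabla v-\int aFv .
\end{equation}
To a vector field $Y$ we associate the quantities
\begin{align*}
I(Y)&=\int e^{-\vp}\Bigl(\sum_{i,j}\partial_iY_j\,\partial_iv\,\partial_jv-\tfrac12\,\ell\dv Y\Bigr),\\
K_w(Y)&=\int\frac{e^{-\vp}}{r_w}\Bigl((Y\wedge\nabla v)(n_w\wedge\nabla v)-\tfrac12\,\ell\;Y\cdot n_w\Bigr).
\end{align*}
Note that $K_w(Y)$ contains no derivatives of $Y$.

\section{Main Results}

The first lemma describes a solution on discs that are small, respectively large, compared with the wavelength.

\begin{lemma}\label{l:scales}
Let $\vp$ be an $\eps$-potential and let $v$ solve~\eqref{eq:helm} in $D=D(w,r)$, where $|w|\le4$ and $r\le16$. Put $\rho=\rho(D)$ and $G=\int_De^{-2|\vp|}F^2$.
\begin{enumerate}[label={\rm(\roman*)}]
\item If $k\rho\le L$, then for $0<t\le r/2$,
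\[
(r/t)^{3/2}E(D(w,t))+(k\rho)^2\sup_{D(w,r/2)}v^2\le C_L\bigl(E(D)+\rho\,G\bigr),
\]
where $C_L$ depends only on $L$.
\item Suppose that $k\rho\ge1$ and that $E(D\cap D')\le M\rho(D')$ for all discs $D'$. If $b$ is Lipschitz, supported in $\overline D$, and $|\nabla b|\le1/r$, then
\[
\frac1r\Bigl|\int e^{-\vp}b\,\ell\Bigr|\le C(k\rho)^{-1/4}\Bigl(\frac{E(D)}{\rho}+\eps M+G\Bigr).
\]
\end{enumerate}
\end{lemma}

\begin{theorem}\label{t:local}
There is an absolute constant $\eps_0>0$ with the following property. Let $\vp$ be an $\eps_0$-potential, let $k>0$, let $v$ solve~\eqref{eq:helm} in $D_2$, and put
\[
Q=E(D_2)+\int_{D_2}e^{-2\vp}F^2 .
\]
Then:
\begin{enumerate}[label={\rm(\roman*)}]
\item $E(D_1\cap D)\le CQ\rho(D)$ for every disc $D$.
\item $\sup_{D_1}v^2\le CQ(k^{-1}+k^{-2})$.
\item If $Y$ and $b$ are supported in $D_1$ and have Lipschitz constant at most~$1$, then
\[
\sup_{w\in\C}|K_w(Y)|\le CQ,\qquad \Bigl|\int e^{-\vp}b\,\ell\Bigr|\le CQ(1+k)^{-1/4}.
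\]
\end{enumerate}
\end{theorem}

\noindent
Assertions (i) and (ii) are local versions of~\eqref{eq:main2} and~\eqref{eq:main1}. Assertion (iii) will be used near conical points.

\section{Proof of Lemma~\ref{l:scales}}

We need two properties of $\eps$-potentials. Let $D=D(w,r)$ be any disc.
\begin{enumerate}[label={\rm(\Roman*)}]
\item Let $\nu$ be a positive measure on $D$ with $\nu(D(y,t))\le B(t/r)^{3/4}$ for all $y$ and all $t\le r$. Then, for $1\le p\le1/(2\eps)$,
\[
\int_D\bigl(e^{p|\vp-\vp_D|}-1\bigr)\,d\nu\le Cp\,\eps B .
\]
\item The mean of $e^{20|\vp-\vp_D|}$ over $D$ is at most $C$. If $E(D\cap D')\le M\rho(D')$ for all discs $D'$, then
\[
\int_D\bigl(e^{20|\vp-\vp_D|}-1\bigr)\,dE\le C\eps M\rho(D).
\]
\end{enumerate}
For (I) we use Jensen's inequality, as in Brezis and Merle~\cite{BM}. The measure $2p|\mu|$ has mass at most one. Hence~\eqref{eq:osc} gives
\[
e^{p|\vp(z)-\vp_D|}-1\le2p\int\Bigl(\frac{2r}{\min(|z-y|,r)}\Bigr)^{1/2}d|\mu|(y).
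\]
For each $y$, the integrand has $\nu$-integral at most $CB$. This proves (I). Property (II) follows from (I) and~\eqref{eq:rho}.

Put $\widetilde\vp=\vp-\vp_D$. To prove Lemma~\ref{l:scales}(i), rescale $D$ to the unit disc. The equation becomes
\[
\Delta v=r^2F-(k\rho)^2e^{2\widetilde\vp}v .
\]
By H\"older's inequality, (II), and~\eqref{eq:mean}, the $L^{8/5}$ norm of the right-hand side is at most
\[
Cr^{1-\eps}G^{1/2}+CL\,E(D)^{1/2}\le C_LA,\qquad A=\bigl(E(D)+\rho\,G\bigr)^{1/2}.
\]
The interior $W^{2,8/5}$ estimate for $v$ minus its mean gives $\|\nabla v\|_{L^8(D_{1/2})}\le C_LA$. In addition,
\[
k\rho\int_{D_1}|v|\le\|e^{-\widetilde\vp}\|_{L^2(D_1)}E(D)^{1/2}\le CA .
\]
Therefore $k\rho|v|\le C_LA$ in $D_{1/2}$, and the density of $E$ has $L^4(D_{1/2})$ norm at most $C_LA^2$. H\"older's inequality now gives (i).

To prove (ii), let $0<\delta\le1$ and put
\[
\vp^\delta(z)=-\int\log\max(|z-y|,\delta r)\,d\mu(y)-\vp_D .
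\]
In $D$ we have $e^{|\vp^\delta|}\le C\delta^{-\eps}$ and $|\nabla\vp^\delta|\le\eps/(\delta r)$. Jensen's inequality shows that
\[
e^{|\widetilde\vp(z)-\vp^\delta(z)|}-1\le2\int_{|y-z|<\delta r}\Bigl(\frac{\delta r}{|z-y|}\Bigr)^{1/2}d|\mu|(y).
\]
With~\eqref{eq:rho}, this yields
\begin{equation}\label{eq:smooth}
\int_D|e^{-\widetilde\vp}-e^{-\vp^\delta}|\,dE\le C\delta^{1/2}\eps M\rho .
\end{equation}
Let $a=be^{-\vp^\delta}$, so that $|a|+r|\nabla a|\le C\delta^{-3/2}$, and put $m=E(D)/\rho+\eps M$. By (II) and~\eqref{eq:mean},
\begin{align*}
\frac1r\int_D|v||\nabla v|&\le\frac1{k\rho}\int_De^{-\widetilde\vp}\,dE\le\frac{Cm}{k},\\
\int_D|Fv|&\le\frac{G^{1/2}}{k}\Bigl(\int_De^{4|\vp|}\,dE\Bigr)^{1/2}\le\frac Ck\bigl(Gr^{-4\eps}\rho\,m\bigr)^{1/2}\le\frac{C(m+G)}{k}.
\end{align*}
Thus~\eqref{eq:lagr} gives $|\int a\ell|\le C\delta^{-3/2}(m+G)/k$. Since $e^{-\vp}/r=e^{-\widetilde\vp}/\rho$, it follows from~\eqref{eq:smooth} that
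\[
\frac1r\Bigl|\int e^{-\vp}b\,\ell\Bigr|\le C\bigl(\delta^{1/2}+\delta^{-3/2}(k\rho)^{-1}\bigr)(m+G).
\]
The choice $\delta=(k\rho)^{-1/2}$ finishes the proof.

\section{Proof of Theorem~\ref{t:local}}\label{s:proofthm}

In Sections~\ref{s:id}--\ref{s:M}, $\vp$ is an $\eps$-potential and $v$ is a solution of~\eqref{eq:helm} in $\C$ with compact support in $D_2$. Put
\[
G=\int e^{-2|\vp|}F^2,\qquad M=\sup_D\frac{E(D)}{\rho(D)},\qquad N=\sup\bigl|K_w(\xi\,n_w^j\one_{\{r_w>s\}})\bigr| .
\]
The first supremum is over all discs. The second is over $|w|\le4$, $s\ge0$, $j\in\{0,1,2\}$, and $\xi\in\C$ with $|\xi|\le1$.

By the previous section, $v\in W^{2,8/5}$ and the density of $E$ belongs to $L^4$. Locally, $e^{\pm\vp}\in L^{20}\cap W^{1,3/2}$. Hence $M$ and $N$ are finite, and the integrations by parts below are justified by approximation.

Property (II) gives $r^{-1}\int_{D(w,r)}e^{-\vp}\,dE\le CM$. Summing over dyadic annuli, we obtain
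\begin{equation}\label{eq:basic}
\int\min\Bigl(\frac{r_w}{s},\frac{s}{r_w}\Bigr)\frac{e^{-\vp}}{r_w}\,dE\le CM\quad\text{for all } w\in\C,\ s>0 .
\end{equation}
For $|w|\le4$ we use a smooth dyadic partition of unity $\theta_r$, $r=16,8,4,\dots$, on $\{0<r_w\le8\}$. Here $\theta_r$ depends only on $r_w$, is supported in $\{r/4\le r_w\le r\}$, and satisfies $|\nabla\theta_r|\le C/r$.

\subsection{The Multiplier Identity}\label{s:id}

Let $Y$ be Lipschitz. Multiply~\eqref{eq:helm} by $-e^{-\vp}Y\cdot\nabla v$ and integrate by parts. The result is
\[
I(Y)+\int e^{-\vp}\Bigl((Y\cdot\nabla\vp)\bigl(|\nabla v|^2-\tfrac12\ell\bigr)-(Y\cdot\nabla v)(\nabla\vp\cdot\nabla v)\Bigr)=-\int e^{-\vp}F\,Y\cdot\nabla v .
\]
We have $(Y\cdot a)|p|^2-(Y\cdot p)(a\cdot p)=(Y\wedge p)(a\wedge p)$ and $\nabla\vp=-\int r_y^{-1}n_y\,d\mu(y)$. Consequently,
\begin{equation}\label{eq:id}
I(Y)-\int K_y(Y)\,d\mu(y)=-\int e^{-\vp}F\,Y\cdot\nabla v .
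\end{equation}

We apply this to $Y=\xi\zeta^j$, where $j\in\{1,2\}$, $|\xi|\le1$, and
\[
\zeta=\zeta_{w,s}=\frac{z-w}{(r_w^2+s^2)^{1/2}},\qquad s>0 .
\]
Let $|y|\le4$ and $d=|y-w|+s$. Then $|\nabla Y|\le C/d$ for $r_y\le d/2$, and $|\zeta-n_y|\le Cd/r_y$ for $r_y\ge2d$. Hence
\[
Y=Y(y)\one_{\{r_y\le d\}}+\xi\,n_y^j\one_{\{r_y>d\}}+O\bigl(\min(r_y/d,\,d/r_y)\bigr),
\]
and~\eqref{eq:basic} shows that $|K_y(Y)|\le3N+CM$. By (II), the right-hand side of~\eqref{eq:id} is bounded by $G^{1/2}(\int e^{4|\vp|}\,dE)^{1/2}\le C(GM)^{1/2}$. We conclude that
\begin{equation}\label{eq:T}
|I(\xi\zeta_{w,s}^j)|\le CT\quad(j=1,2),\qquad\text{where } T=\eps(M+N)+(GM)^{1/2}.
\end{equation}

\subsection{Estimate of $N$}

Fix $|w|\le4$ and $s>0$, and write $n=n_w$ and $\one=\one_{\{r_w>s\}}$. The case $s=0$ will follow by dominated convergence.

The derivative of $Z=\xi n^j$ in a direction $p$ is $jr_w^{-1}(n\wedge p)\,iZ$, and $\dv Z=jr_w^{-1}Z\cdot n$. Thus the integrand of $I(Z)$ is exactly $j$ times the integrand of $K_w(Z)$. Moreover,
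\[
|\nabla(\zeta^j)-\one\nabla(n^j)|\le Cr_w^{-1}\min(r_w/s,\,s/r_w).
\]
It follows from~\eqref{eq:basic} and~\eqref{eq:T} that
\begin{equation}\label{eq:j12}
|K_w(\xi n^j\one)|\le C(T+M),\qquad j=1,2 .
\end{equation}

To treat $j=0$, we first show that
\begin{equation}\label{eq:defect}
\Bigl|\int_{r_w>s}\frac{e^{-\vp}}{r_w}\,g\,\ell\Bigr|\le C(M+G)\quad\text{for } g=1 \text{ and for } g=\xi\cdot n .
\end{equation}
Insert the partition $\theta_r$. The boundedly many terms cut by the circle $r_w=s$ are $O(M)$ by~\eqref{eq:basic}. By Lemma~\ref{l:scales}(ii), each remaining term with $k\rho(w,r)>1$ is at most $C(k\rho(w,r))^{-1/4}(M+G)$. These bounds decay geometrically by~\eqref{eq:rho}.

Let $r_1\le16$ be the largest dyadic radius with $k\rho(w,r_1)\le1$, and let $D=D(w,r)$ with $r\le r_1$. Lemma~\ref{l:scales}(i) and~\eqref{eq:rho} give
\[
E(D)/\rho(D)\le C(r/r_1)^{1/2-\eps}(M+G).
\]
By the Cauchy--Schwarz inequality and (II),
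\[
\frac1r\int_De^{-\vp}\,dE\le C\Bigl(\frac{M\,E(D)}{\rho(D)}\Bigr)^{1/2}\le C(r/r_1)^{1/5}(M+G).
\]
Summation over $r$ proves~\eqref{eq:defect}.

Now~\eqref{eq:j12} with $j=1$, $\xi=1$, together with~\eqref{eq:defect}, gives
\[
\int_{r_w>s}\frac{e^{-\vp}}{r_w}(n\wedge\nabla v)^2\le C(T+M+G).
\]
The integrand is nonnegative. Hence a second use of~\eqref{eq:defect} bounds $|K_w((\xi\cdot n)\,n\one)|$ by $C(T+M+G)$. Finally,
\[
\xi=2(\xi\cdot n)\,n-\bar\xi\,n^2,
\]
and the last term is covered by~\eqref{eq:j12}. We have shown that
\begin{equation}\label{eq:N}
N\le C(T+M+G).
\end{equation}

\subsection{Estimate of $M$}\label{s:M}

For $L\ge1$, let $M_L$ be the supremum of $E(D)/\rho(D)$ over the discs with $k\rho(D)\ge L$. For discs of radius at least one this ratio is at most $CE(\C)$. It therefore suffices to consider $D=D(w,s)$ with $s<1$ and $|w|\le3$.

Suppose that $k\rho(D)\ge L$ and put $q=(r_w^2+s^2)^{1/2}$. The derivative of $\zeta=\zeta_{w,s}$ is symmetric with eigenvalues $s^2q^{-3}\le q^{-1}$. Therefore
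\[
2I(\zeta)\ge\int e^{-\vp}s^2q^{-3}\,dE-\int e^{-\vp}q^{-1}\ell .
\]
By (II), the first integral is at least $cE(D)/\rho(D)-C\eps M$. In the second we use the partition $\theta_r$, with all terms $r<2s$ grouped into one. Each resulting term is covered by Lemma~\ref{l:scales}(ii), on a disc $D(w,r)$ with $r\ge s$. So the second integral is $O(L^{-1/4}(M_L+\eps M+G))$. With~\eqref{eq:T}, we obtain
\[
M_L\le CL^{-1/4}M_L+C\bigl(T+G+E(\C)\bigr).
\]
Fix $L$ so large that the first term on the right can be absorbed.

If $k\rho(D)<L$, increase the radius of $D$ until either $k\rho=L$ or the radius equals one. Applying Lemma~\ref{l:scales}(i) and~\eqref{eq:rho} to the enlarged disc gives $E(D)/\rho(D)\le C(M_L+E(\C)+G)$. Thus
\begin{equation}\label{eq:M}
M\le C\bigl(T+G+E(\C)\bigr).
\end{equation}

\subsection{Proof of Theorem~\ref{t:local}}

By~\eqref{eq:N}, \eqref{eq:M}, and the definition of $T$, there is an absolute $\eps_0$ such that
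\begin{equation}\label{eq:MN}
M+N\le C\bigl(G+E(\C)\bigr)\quad\text{if } \eps\le\eps_0 .
\end{equation}
Now let $v$ be as in the theorem.

Suppose first that $k\ge1$. Choose $\eta\in C_c^\infty(D_2)$ equal to one on $D_{3/2}$. Then $\eta v$ solves~\eqref{eq:helm} with right-hand side $\eta F+2\nabla\eta\cdot\nabla v+v\Delta\eta$. We have $\int_{D_2}|v|\le C\|e^\vp v\|_{L^2(D_2)}$, so Poincar\'e's inequality gives $\int_{D_2}v^2\le CQ$. Hence $G+E(\C)\le CQ$ for the solution $\eta v$, and~\eqref{eq:MN} proves (i).

For (ii), let $w\in D_1$ and apply Lemma~\ref{l:scales}(i) to $\eta v$ on the disc $D(w,r)$ with $\rho(w,r)=\rho(w,1)/k$. For the first estimate in (iii), write
\[
Y=Y(w)\one_{\{r_w\le1\}}+O\bigl(\min(r_w,1/r_w)\bigr)
\]
if $|w|\le4$, and use~\eqref{eq:MN} and~\eqref{eq:basic}. If $|w|>4$, it follows directly from (II). The second estimate is Lemma~\ref{l:scales}(ii) for $D=D_1$, or follows from (II) when $k\rho(D_1)<1$.

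Suppose next that $k<1$. Lemma~\ref{l:scales}(i), applied on discs of radius $1/2$, gives (ii) and the bound $E(D_1\cap D(w,t))\le CQt^{3/2}$ for $t\le1$. This implies (i). By (I) it also implies
\[
\int_{D_1}\frac{e^{-\vp}}{r_w}\,dE\le\Bigl(\int_{D_1}e^{5|\vp|}\,dE\Bigr)^{1/5}\Bigl(\int_{D_1}r_w^{-5/4}\,dE\Bigr)^{4/5}\le CQ,
\]
from which (iii) follows.

\section{Applications}

Let $\Sigma$ be a closed surface of bounded integral curvature. We use the following theorem of Reshetnyak and Huber; see~\cite{Reshetnyak,Huber}. Every point of $\Sigma$ has a coordinate neighborhood in which the distance is the length metric of $e^{\vp}|dz|$, where $\vp$ is a difference of subharmonic functions. In these coordinates the curvature measure is $-\Delta\vp$ and the area element is $e^{2\vp}\,dx\,dy$. The transition maps are conformal or anticonformal.

The Dirichlet integral is therefore independent of the coordinates. The operator $-\Delta_\Sigma$ is the one associated with this form in $L^2(\Sigma)$. In a chart, the equation $(\Delta_\Sigma+\lambda^2)u=f$ is~\eqref{eq:helm} with $k=\lambda$ and $F=e^{2\vp}f$.

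\subsection{Normalization of Charts}

Let $z=z_0+\sigma\widetilde z$ and $\widetilde\vp=\vp-\gamma$, where $\gamma$ is a constant, and put $\varrho=\sigma e^\gamma$. Equation~\eqref{eq:helm} keeps its form and the energy is unchanged, while
\begin{equation}\label{eq:scaling}
\widetilde k=\varrho k,\qquad \int e^{-2\widetilde\vp}\widetilde F^2=\varrho^2\int e^{-2\vp}F^2,\qquad \widetilde K_{\widetilde w}(Y)=\varrho K_w(Y).
\end{equation}

\begin{lemma}\label{l:chart}
Suppose that $\vp=h-\int\log|z-y|\,d\mu(y)$ in $D_3$. Here $\mu$ has compact support in $\C$ and total variation at most $\eps$, and $h$ is harmonic in $D_3$ with $|\nabla h|\le\eps$. If $\eps$ is small, then $\vp$ differs by a constant on $D_2$ from a $C\eps$-potential.
\end{lemma}

\begin{proof}
Add to $h$ the potential of the part of $\mu$ outside $D_4$. Then $|\nabla h|\le2\eps$ in $D_3$. Let $\eta\in C_c^\infty(D_3)$ equal one on $D_2$. The function $\eta(h-h(0))$ is the logarithmic potential of $-(2\pi)^{-1}\Delta(\eta(h-h(0)))$, and this density has $L^1$ norm at most $C\eps$.
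\end{proof}

\subsection{The Case of a Conical Point}

We now allow one atom of curvature that is not small. In this subsection the constants may depend on $\beta$.

\begin{proposition}\label{p:cone}
For every $\beta<1$ there are positive constants $\eps$, $k_0$, $c$, and $C$ with the following property. Let $\vp=-\beta\log|z|+\psi$, where $\psi$ is an $\eps$-potential. Let $v$ solve~\eqref{eq:helm} in $D_2$ with $k\ge k_0$, and suppose that
\[
Q=E(D_2)+\int_{D_2}e^{-2\vp}F^2<\infty .
\]
Then $v^2\le CQ/k$ in $D_{1/4}$. Moreover, $E(B)\le CRQ$ for every ball $B$ of the metric $e^\vp|dz|$ with center in $D_{1/4}$ and radius $R\in[1/k,c]$.
\end{proposition}

\begin{proof}
Put $\alpha=1-\beta$ and assume that $\eps\le\alpha/2$. Let $\mu$ be the measure defining $\psi$, let $\bar\vp(r)$ be the mean of $\vp$ over $|z|=r$, and put $\rho(r)=re^{\bar\vp(r)}$. Then $c\le\rho(1)\le C$ and
\begin{equation}\label{eq:logder}
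r\rho'(r)/\rho(r)=\alpha-\mu(D_r)=\alpha+O(\eps)\quad\text{for almost every } r .
\end{equation}

\emph{Step 1: estimates on annuli.} For $r=1/2,1/4,\dots$, put $A_r=\{r/2\le|z|\le2r\}$ and
\[
Q_r=E(\{r/4<|z|<4r\})+\rho(r)^2Q,\qquad m_r=Q_r/\rho(r).
\]
Choose $\tau=\tau(\beta)$ small and rescale $D(z_0,\tau r)$, where $z_0\in A_r$, to the unit disc. If $\eps$ is small, Lemma~\ref{l:chart} shows that Theorem~\ref{t:local} applies, with $\varrho$ in~\eqref{eq:scaling} comparable to $\rho(r)$. Boundedly many such discs cover $A_r$. Hence
\[
E(A_r\cap D(w,t))\le CQ_r(t/r)^{3/4}\quad\text{for } t\le2r .
\]
Property (I), applied to $\psi$ on $D_{2r}$, then gives
\begin{equation}\label{eq:a1}
\int_{A_r}\bigl|e^{\bar\vp(|z|)-\vp}-1\bigr|\,dE\le C\eps Q_r,\qquad \frac1r\int_{A_r}e^{-\vp}\,dE\le Cm_r .
\end{equation}
If $Y$ and $b$ are supported in $A_r$ and have Lipschitz constant at most $1/r$, then a partition of unity and Theorem~\ref{t:local}(iii) give
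\begin{equation}\label{eq:a2}
\sup_w|K_w(Y)|\le Cm_r,\qquad \frac1r\Bigl|\int e^{-\vp}b\,\ell\Bigr|\le C(1+k\rho(r))^{-1/4}m_r .
\end{equation}

Let $L\ge1$. Until $L$ is chosen, all constants are independent of it. Put
\[
M_1=Q+\sup_{0<r\le2}\frac{E(D_r)}{\max(\rho(r),L/k)}<\infty .
\]
Fix $R$ with $L/k\le R\le\rho(1/2)/2$, and let $H_r=\min(\rho(r)/R,1)$. The annuli have bounded overlap, so
\begin{equation}\label{eq:sums}
H_rm_r\le CM_1\ \text{ for all } r,\qquad \sum_{\rho(r/2)\le2R}H_rm_r\le CM_1 .
\end{equation}

\emph{Step 2: a radial multiplier.} Let $H$ be smooth and nondecreasing, with $H(t)=t$ for $t\le1$ and $H$ constant for $t\ge2$. Let $\theta_r\ge0$ be a smooth radial dyadic partition of unity on $0<|z|\le1/2$, with $\theta_r$ supported in $A_r$. Write $n=n_0$ and
\[
t=\frac{\rho(|z|)}R,\qquad \kappa=tH'(t),\qquad Y_r=\theta_rH(t)\,n,\qquad Y=\sum_rY_r=h\,n .
\]
Then $|Y_r|+r|\nabla Y_r|\le CH_r$. The derivation of~\eqref{eq:id} applies to each $Y_r$, with the measure $\beta\delta_0+\mu$. We may sum over $r$ by~\eqref{eq:a1}--\eqref{eq:sums}. Since $\int_{D_1}e^{-\vp}|F||\nabla v|\le Q$, we obtain
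\begin{equation}\label{eq:idc}
I(Y)-\beta K_0(Y)\le\int K_w(Y)\,d\mu(w)+CQ .
\end{equation}
Put $v_n=n\cdot\nabla v$ and $v_\perp=n\wedge\nabla v$. The left-hand side of~\eqref{eq:idc} is
\[
\int e^{-\vp}\Bigl(h'\bigl(v_n^2-\tfrac12\ell\bigr)+\frac{\alpha h}{|z|}\bigl(v_\perp^2-\tfrac12\ell\bigr)\Bigr),
\]
where $h'$ is the radial derivative. By~\eqref{eq:logder}, \eqref{eq:a1}, and~\eqref{eq:sums}, it equals
\begin{equation}\label{eq:PJ}
\alpha P-\tfrac12\alpha J+O(\eps M_1+Q),
\end{equation}
where
\[
P=\int\frac{e^{-\vp}}{|z|}\bigl(\kappa v_n^2+hv_\perp^2\bigr)\in[0,\infty),\qquad J=\int\frac{e^{-\vp}}{|z|}(\kappa+h)\,\ell .
\]

\emph{Step 3: the terms $J$ and $P$.} Let $\chi=\chi(t)$ be a smooth cutoff with values in $[0,1]$, equal to one for $t\le1/2$ and to zero for $t\ge1$. Its gradient is supported in boundedly many annuli $A_r$, on which $\rho(r)$ is comparable to $R$. Thus~\eqref{eq:lagr}, \eqref{eq:a1}, and the Cauchy--Schwarz inequality give
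\[
\Bigl|\int\chi\ell\Bigr|\le\frac Ck\bigl(M_1+(QRM_1)^{1/2}\bigr)\le\frac{CRM_1}{L}.
\]
On the support of $\chi$ we have $\kappa=h=t$ and $te^{-\vp}/|z|=R^{-1}e^{\bar\vp(|z|)-\vp}$. By~\eqref{eq:a1} and~\eqref{eq:sums}, the part of $J$ with the factor $\chi$ is therefore $2R^{-1}\int\chi\ell+O(\eps M_1)$. The part with the factor $1-\chi$ is $O(L^{-1/4}M_1+Q)$, by the partition $\theta_r$ and~\eqref{eq:a2}. Hence
\begin{equation}\label{eq:J}
|J|\le C(\eps+L^{-1/4})M_1+CQ .
\end{equation}
In the same way,
\begin{equation}\label{eq:P}
P\ge\frac1R\int\chi|\nabla v|^2-C\eps M_1\ge\frac1{2R}\int\chi\,dE-C(\eps+L^{-1})M_1 .
\end{equation}

\emph{Step 4: the curvature terms.} Estimate the part of $K_0(Y_r)$ that contains $\ell$ by~\eqref{eq:a2} and~\eqref{eq:sums}. This gives
\[
\sum_r|K_0(Y_r)|\le P+CM_1 .
\]
Let $d=|w|>0$. By~\eqref{eq:a1} and~\eqref{eq:a2},
\[
\begin{aligned}
|K_w(Y_r)|&\le C(r/d)H_rm_r&&\text{if } r<d/4,\\
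|K_w(Y_r)|&\le CH_rm_r&&\text{if } d/4\le r\le4d,\\
|K_w(Y_r)-K_0(Y_r)|&\le C(d/r)H_rm_r&&\text{if } r>4d .
\end{aligned}
\]
It follows that $|K_w(Y)|\le P+CM_1$ for every $w$. Since $\eps\le\alpha/2$, formulas~\eqref{eq:idc}--\eqref{eq:P} imply that
\[
R^{-1}E(\{\rho(|z|)\le R/2\})\le C(\eps+L^{-1/4})M_1+CQ .
\]
For $R>\rho(1/2)/2$ we have the trivial bound $R^{-1}E(D_2)\le CQ$. Thus
\[
M_1\le C(\eps+L^{-1/4})M_1+CQ .
\]
Fixing $L$ large and $\eps$ small, we conclude that
\begin{equation}\label{eq:vertex}
E(D_r)\le CQ\max(\rho(r),1/k),\qquad 0<r\le2 .
\end{equation}

\emph{Step 5: the pointwise bound.} If $k_0$ is large, there is $s\le1/4$ with $k\rho(s)=1$. For $r\ge s$, \eqref{eq:vertex} gives $m_r\le CQ$. Theorem~\ref{t:local}(ii) then gives $v^2\le CQ_r/(k\rho(r))\le CQ/k$ on $A_r$.

It remains to consider $D_s$. Rescale it to the unit disc, with $\widetilde\vp=\vp-\bar\vp(s)$. Then $\Delta v=e^{\widetilde\vp}g$ in $D_2$, and~\eqref{eq:scaling} and~\eqref{eq:vertex} show that
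\[
\int_{D_2}\bigl(g^2+|\nabla v|^2+e^{2\widetilde\vp}v^2\bigr)\le CQ/k .
\]
Since $\beta<1$, property (I) bounds $e^{\widetilde\vp}$ in $L^p(D_2)$ for some $p>2$, provided that $\eps$ is small. So $\Delta v$ has norm at most $C(Q/k)^{1/2}$ in a Lebesgue space with exponent greater than one. By interior regularity, the oscillation of $v$ on $D_1$ has the same bound. Jensen's inequality gives $\int_{D_1}e^{2\widetilde\vp}\ge c$. Hence $v^2\le CQ/k$ on this disc as well.

\emph{Step 6: metric balls.} For an $\eps$-potential, every curve crossing the annulus $\{r/2<r_w<r\}$ has length at least $c\rho(w,r)$. To see this, replace $|z-y|$ by $|r_w-|y-w||$ in~\eqref{eq:osc}, and apply Jensen's inequality in the variable $r_w$. In the same way, curves crossing $\{r/2<|z|<r\}$ have length at least $c\rho(r)$ for the present $\vp$.

Let $B$ have center $x$ and radius $R\in[1/k,c]$. Suppose that $x\in A_r$ and $R\le c\rho(r)$. In the normalized disc centered at $x$, the ball $B$ then lies in a coordinate disc of size at most $CR/\rho(r)$. Theorem~\ref{t:local}(i) gives $E(B)\le CRm_r\le CRQ$. In the remaining case $\rho(|x|)\le CR$. Then $B\subset D_r$ for some $r$ with $\rho(r)\le CR$, and~\eqref{eq:vertex} applies.
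\end{proof}

\subsection{Proof of Theorem~\ref{t:main}}

We may assume that $u$ is real. We may also assume that $\lambda$ is large, since for $1\le\lambda\le\lambda_0$ the estimates follow from those for $\lambda_0$.

Let $x\in\Sigma$ carry the curvature $2\pi\beta$. Since $x$ is not a cusp, $\beta<1$. In a chart centered at $x$, the total variation of the curvature on the punctured disc of radius $\sigma$ tends to zero with $\sigma$. After rescaling this disc, the harmonic part of $\vp+\beta\log|z|$ has a gradient that also tends to zero. By Lemma~\ref{l:chart} and~\eqref{eq:scaling}, Proposition~\ref{p:cone} applies in a neighborhood of $x$, with $k$ a fixed multiple of $\lambda$. Moreover,
\[
\int_\Sigma|\nabla u|^2\le\lambda^2\|u\|_{L^2(\Sigma)}^2+\|f\|_{L^2(\Sigma)}\|u\|_{L^2(\Sigma)},
\]
so $Q\le C(\lambda^2\|u\|_{L^2(\Sigma)}^2+\|f\|_{L^2(\Sigma)}^2)$.

Finitely many of the discs $D_{1/4}$ cover $\Sigma$. This proves~\eqref{eq:main1}, and it proves~\eqref{eq:main2} for $R\le c$. For larger $R$, \eqref{eq:main2} is trivial. Finally, $\|(\Delta_\Sigma+\lambda^2)\Pi_\lambda\|\le2\lambda+1$, so~\eqref{eq:main1} implies~\eqref{eq:horm} for $\lambda\ge1$. For $\lambda<1$, apply~\eqref{eq:main1} with frequency one.

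\subsection{Sharpness of the Condition on Cusps in Theorem~\ref{t:main}}\label{s:sharp}

\begin{proposition}
If a closed surface of bounded integral curvature has a cusp, then~\eqref{eq:horm} fails on it.
\end{proposition}

\begin{proof}
Assume that~\eqref{eq:horm} holds. By orthogonality, the spectral projector $P_\Lambda$ of $\sqrt{-\Delta_\Sigma}$ for $[0,\Lambda]$ has norm at most $C\Lambda$ from $L^2$ to $L^\infty$ when $\Lambda\ge1$. The same bound then holds from $L^1$ to $L^2$. Let $g$ be supported in a set of small area $A$, and take $\Lambda^2=1/(2C^2A)$. Then $\|P_\Lambda g\|_{L^2(\Sigma)}^2\le\frac12\|g\|_{L^2(\Sigma)}^2$, so that
\begin{equation}\label{eq:FK}
\int_\Sigma|\nabla g|^2\ge\frac cA\|g\|_{L^2(\Sigma)}^2 .
\end{equation}

In a chart centered at the cusp, let $A(r)$ be the area of $D_r$. Let $g$ equal one for $|z|\le re^{-T}$, vanish for $|z|\ge r$, and be linear in $\log|z|$ in between. Its Dirichlet integral is $2\pi/T$. For a fixed large $T$, \eqref{eq:FK} gives $A(re^{-T})\le A(r)/2$ for all small $r$. Hence $A(r)=O(r^\gamma)$ for some $\gamma>0$.

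On the other hand, the function $\rho(r)=re^{\bar\vp(r)}$ satisfies $r\rho'(r)/\rho(r)\to0$ as $r\to0$, because the cusp has curvature $2\pi$. Thus $\rho(r)\ge cr^{\gamma/4}$. Jensen's inequality now gives
\[
A(r)\ge2\pi\int_0^r\rho(t)^2\,\frac{dt}t\ge cr^{\gamma/2},
\]
which is a contradiction.
\end{proof}

A cusp can also destroy the bound for individual eigenfunctions. The metric $ds^2+\sin^4\!s\,d\theta^2$, $0<s<\pi$, defines a sphere of bounded integral curvature with a cusp at each pole. The functions $\sin(js)/\sin s$ are eigenfunctions with eigenvalues $j^2-1$. Their $L^2$ norm is $\pi$, and their maximum is $j$.

\end{document}
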